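\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf u}\newcommand{\vv}{\mathbf v}\newcommand{\vw}{\mathbf w}
\newcommand{\vb}{\mathbf b}\newcommand{\vU}{\mathbf U}\newcommand{\vV}{\mathbf V}
\newcommand{\vW}{\mathbf W}\newcommand{\vZ}{\mathbf Z}\newcommand{\vH}{\mathbf H}
\newcommand{\vphi}{\boldsymbol\varphi}
\newcommand{\Div}{\operatorname{div}}\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cH}{\mathcal H}\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}\newcommand{\cZ}{\mathcal Z}\newcommand{\cO}{\mathcal O}
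\newcommand{\bD}{\mathbb D}\newcommand{\bS}{\mathbb S}
\newcommand{\iO}{\int_\Omega}
\title{Weak--strong uniqueness for compressible viscous fluids\\ with bounded density and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove weak--strong uniqueness for the barotropic Navier--Stokes system when the density of the strong solution is merely bounded and may vanish on an arbitrary set. The result holds in two and three dimensions, on bounded and unbounded domains, and for every adiabatic exponent $\gamma>1$. The competitor is any renormalized dissipative solution, and renormalization is automatic if $d=2$ or $\gamma\ge 4/3$. On the torus, such solutions are unique as long as one of them has bounded density and velocity bounded in $W^{1,2}$.
\end{abstract}

\section{Introduction}

The density $\vr$ and the velocity $\vu$ of a barotropic viscous fluid in a $d$--dimensional domain $\Omega$, $d=2,3$, satisfy
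\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{I1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)&=\Div\bS,\qquad \vu|_{\partial\Omega}=0.\label{I2}
\end{align}
Here $\bS\in\partial F(\bD\vu)$, where $F$ is convex and $\bD\vu$ is the symmetric gradient. Except in Section \ref{gr}, the fluid is Newtonian:
\begin{equation}\label{I3}
\bS(\nabla\vu)=2\mu\Big(\bD\vu-\frac1d\Div\vu\,\mathbb I\Big)+\lambda\Div\vu\,\mathbb I,\quad
F(\bD)=\frac12\bS(\bD):\bD,\quad \mu>0,\ \lambda\ge0.
\end{equation}
The main example of a pressure law is $p=a\vr^\gamma$.

Weak solutions of finite energy exist for $\gamma>d/2$ by the work of Lions \cite{Li} and Feireisl, Novotn\'y, and Petzeltov\'a \cite{FNP}; see the recent preprint \cite{HPZ} for $\gamma>4/3$ on $\mathbb T^3$. The more general dissipative solutions of \cite{AFN} exist for all $\gamma>1$. We ask whether these solutions must coincide with a strong solution having the same data. The known answers restrict either the strong density or the competitor.

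\begin{itemize}
\item For a regular and strictly positive strong density the answer is affirmative, see Germain \cite{Ge}, Feireisl, Jin, and Novotn\'y \cite{FJN}, and \cite{AFN}.
\item Feireisl and Novotn\'y \cite{FN} allow vacuum. On bounded domains they assume $1<\gamma\le2$ and $\vr_0^{\gamma-1}\in W^{1,q}$, $q\ge 2\gamma/(\gamma-1)$. On unbounded domains they also need compact support or algebraic decay of $\vr_0$, or extra integrability of the time derivative of the velocity.
\item For discontinuous densities, uniqueness is known in classes where \emph{both} solutions have bounded density, see Hoff \cite{Ho2} and Danchin, Fanelli, and Paicu \cite{DFP}. Danchin and Mucha \cite{DM} constructed solutions on $\mathbb T^2$ and $\mathbb T^3$ with $\vr_0\in L^\infty$, $\vu_0\in W^{1,2}$. They proved uniqueness for linear pressure and conjectured it for convex increasing pressure. The closest result to ours is that of Pescatore and Violini \cite{PV}, who proved the conjecture on $\mathbb T^2$, for any $C^1$ pressure. Their competitor has bounded density, has $\Div\vu\in L^1(0,T;L^\infty)$, and satisfies the energy equality.
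\end{itemize}

We remove both restrictions at once.
\begin{enumerate}
\item Weak--strong uniqueness holds for strong densities in $L^1\cap L^\infty$, with no continuity, positivity or rate of decay. It holds for all $\gamma>1$, on bounded Lipschitz domains, exterior domains in $R^3$, the whole of $R^3$, and the torus (Theorem \ref{T1}).
\item On $\mathbb T^2$ and $\mathbb T^3$, the bounds $\vr\in L^\infty$, $\vu\in L^\infty(0,T;W^{1,2})$ for one solution imply uniqueness (Theorem \ref{T3}). In particular, the conjecture of \cite{DM} holds in three dimensions for the isentropic laws.
\item For the non--Newtonian fluids of \cite{FN} on bounded domains, we remove the condition $\gamma\le2$ and replace the hypothesis on $\vr_0^{\gamma-1}$ by Sobolev regularity of the density itself (Theorem \ref{T2}).
\end{enumerate}
In these results the competitor is a renormalized dissipative solution. Every Lions--Feireisl solution is of this kind, and so is \emph{every} dissipative solution if $d=2$, $\gamma>1$, or $d=3$, $\gamma\ge4/3$. For $d=3$, $1<\gamma<4/3$, we do not know whether renormalization can be dispensed with. The in/outflow boundary conditions of \cite{FN} are not treated.

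The proof uses a relative energy in which only the large values of the density carry potential energy. The rest of the pressure is handled by renormalization, a device used for non--monotone pressures in \cite{Fe}. The pressure difference is not small in $L^2$, so we absorb it in a corrector to the strong velocity. This idea goes back to the effective flux and effective velocity of \cite{Ho1,Li,Ha}. It is central in \cite{PV}, as is the splitting of the pressure difference into a displacement part and a compression part. Three further ingredients allow for boundaries and for a general competitor. The corrector is built locally, on Whitney balls. The splitting is obtained by duality in the variables $(x,\vr)$, so that no flow of the weak velocity is needed. Finally, the corrected velocity is made an admissible test function by a space--time Lipschitz truncation, in the spirit of \cite{AF,DKS}. Its level is logarithmic, as in Yudovich's uniqueness argument.

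Section \ref{sw} introduces the solutions, and Section \ref{re} the relative energy and the tools that go with it. The main theorem is stated and proved in Section \ref{ws}. Section \ref{per} deals with the periodic problem.

\section{Strong and weak solutions}\label{sw}

Throughout, $\Omega$ is a bounded Lipschitz domain in $R^d$, the torus $\mathbb T^d=R^d/Z^d$, the space $R^3$, or an exterior Lipschitz domain in $R^3$. Densities and velocities are extended by zero outside $\Omega$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and omit $dx$, $dt$ in most integrals. Put
\[
\|\vv\|_{\cH}=\|\nabla\vv\|_2+\|\vv\|_6,\qquad \ell(x)=\min\{1,\operatorname{dist}(x,\partial\Omega)\},
\]
with $\ell\equiv1$ if $\partial\Omega=\emptyset$. Let $\cH$ be the completion of $C_c^\infty(\Omega;R^d)$ in this norm. Hardy's inequality gives
\begin{equation}\label{hardy}
\|\vv/\ell\|_{L^q(\{\ell<1\})}\lesssim\|\nabla\vv\|_q+\|\vv\|_6,\qquad \vv\in\cH,\ q=2,6.
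\end{equation}
With $\nu=2\mu(1-1/d)+\lambda$ and $\curl\vv=\nabla\vv-\nabla^t\vv$, we have on $\cH$
\begin{equation}\label{form}
\cA(\vv,\vw):=\iO\bS(\nabla\vv):\nabla\vw=\iO\Big[\nu\Div\vv\Div\vw+\frac\mu2\curl\vv:\curl\vw\Big],\quad
\cA(\vv,\vv)\gtrsim\|\nabla\vv\|_2^2 .
\end{equation}

Let $P(\xi)=\xi\int_1^\xi p(z)z^{-2}dz$. We assume
\begin{equation}\label{press}
\begin{gathered}
p\in C^1[0,\infty)\cap C^2(0,\infty),\quad p\ge0,\quad p(0)=0,\quad \xi p''(\xi)\ \text{is bounded near }0,\\
p(\xi)\lesssim\xi+P(\xi)\ \text{ for }\xi\ge1,\qquad \int_0^1p(z)z^{-2}dz<\infty\ \text{ if $\Omega$ is unbounded}.
\end{gathered}
\end{equation}
This covers $p=a\vr^\gamma$ for all $\gamma>1$, and for $\gamma=1$ if $\Omega$ is bounded or the torus. The initial data are
\[
\vr(0)=\vr_0,\quad(\vr\vu)(0)=\vr_0\vu_0,\qquad 0\le\vr_0\in L^1\cap L^\infty(\Omega),\quad\vr_0\not\equiv0,\quad\sqrt{\vr_0}\vu_0\in L^2(\Omega).
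\]
The initial energy is $E_0=\iO[\frac12\vr_0|\vu_0|^2+P(\vr_0)]$.

\subsection{Strong solutions}

For a pair $(r,\vU)$, we write $D_t=\partial_t+\vU\cdot\nabla$ and denote by $G=\nu\Div\vU-p(r)$ the effective viscous flux.

\begin{Definition}[{\bf Strong solution}]\label{Ds}
A distributional solution $(r,\vU)$ of \eqref{I1}--\eqref{I3}, $r\ge0$, is \emph{strong} if
\begin{gather}
r\in L^\infty((0,T)\times\Omega)\cap C([0,T];L^1),\quad \sqrt r\,\vU\in C([0,T];L^2),\quad \vU\in L^\infty(0,T;\cH),\notag\\
t^{1/4}\|\vU\|_\infty\in L^\infty(0,T),\qquad t^{1/2}\|D_t\vU\|_{\cH}\in L^2(0,T),\qquad t^{1/4}\alpha_0\in L^2(0,T),\label{cl}\\
\text{where}\quad\alpha_0=\sup_{2\le q<\infty}q^{-1}\|\nabla\vU\|_q+\|G\|_\infty+\|\nabla G\|_3+t^{1/2}\|D_t\vU\|_\infty,\notag
\end{gather}
and if $\iO[\frac12r|\vU|^2+P(r)](\tau)+\int_0^\tau\cA(\vU,\vU)=E_0$ for all $\tau\in[0,T]$.
\end{Definition}

No derivative of $r$ is involved, and $\vU$ need not be Lipschitz. The time weights are those of an initial velocity in $W^{1,2}$, see Section \ref{per}. For a.a. $t$,
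\begin{equation}\label{mom}
\cA(\vU,\vphi)=\iO\big[p(r)\Div\vphi-rD_t\vU\cdot\vphi\big]\quad\text{for all }\vphi\in\cH.
\end{equation}

\subsection{Dissipative (weak) solutions}

The following notion is taken from \cite{AFN,FN}.

\begin{Definition}[{\bf Dissipative solution}]\label{Dd}
A pair $(\vr,\vu)$ is a \emph{dissipative solution} if the following holds.
\begin{itemize}
\item {\bf Integrability.} $0\le\vr\in C_{\rm weak}([0,T];L^1)$, $\vu\in L^2(0,T;\cH)$, and $P(\vr),\vr|\vu|^2\in L^\infty(0,T;L^1)$.
\item {\bf Equation of continuity.} For all $\tau$, all $\varphi\in C^1_c([0,T]\times\overline\Omega)$, and $b(\xi)=\xi$,
\begin{equation}\label{cont}
\Big[\iO b(\vr)\varphi\Big]_0^\tau=\int_0^\tau\!\!\iO\Big[b(\vr)(\partial_t\varphi+\vu\cdot\nabla\varphi)+\big(b(\vr)-\vr b'(\vr)\big)\Div\vu\,\varphi\Big].
\end{equation}
\item {\bf Momentum equation.} There are a symmetric $\bS\in L^2((0,T)\times\Omega)$ and a positive semidefinite tensor measure $\mathfrak R(t)$ on $\overline\Omega$ such that, for a.a. $\tau$ and all $\vphi\in C^1_c([0,T]\times\Omega;R^d)$,
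\[
\Big[\iO\vr\vu\cdot\vphi\Big]_0^\tau=\int_0^\tau\!\!\iO\big[\vr\vu\cdot(\partial_t\vphi+\vu\cdot\nabla\vphi)+p(\vr)\Div\vphi-\bS:\nabla\vphi\big]+\int_0^\tau\!\!\int_{\overline\Omega}\nabla\vphi:d\mathfrak R .
\]
\item {\bf Energy inequality.} There is $0\le\mathfrak E\in L^\infty(0,T)$ with $\operatorname{tr}\mathfrak R(t)(\overline\Omega)\lesssim\mathfrak E(t)$ and
\[
\iO\Big[\frac12\vr|\vu|^2+P(\vr)\Big](\tau)+\mathfrak E(\tau)+\int_0^\tau\!\!\iO\big[F(\bD\vu)+F^*(\bS)\big]\le E_0\quad\text{for a.a. }\tau .
\]
\end{itemize}
The solution is \emph{renormalized} if, in addition, $\vr\in C([0,T];L^1)$ and \eqref{cont} holds for all $b\in C^1[0,\infty)$ with $b(0)=0$ and $b'$ compactly supported.
\end{Definition}

The finite energy weak solutions of \cite{Li,FNP} are renormalized, with $\mathfrak R=0$, $\mathfrak E=0$, $\bS=\bS(\nabla\vu)$. Strong solutions are renormalized by \cite{DL}. For a renormalized solution,
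\begin{equation}\label{chain}
\Big[\iO\vr\,\Theta(t,x,\vr)\Big]_0^\tau=\int_0^\tau\!\!\iO\vr\big[\partial_t\Theta+\vu\cdot\nabla_x\Theta-\vr\,\partial_\xi\Theta\,\Div\vu\big](t,x,\vr).
\end{equation}
Here $\Theta(t,x,\xi)$ is $C^1$ in $x$ and $\xi>0$, the functions $\Theta$, $\nabla_x\Theta$, $\xi(1+\xi)\partial_\xi\Theta$ are bounded, and $\partial_t\Theta\in L^1(0,T;L^\infty)$. Indeed, for sums of products of smooth functions this is \eqref{cont}. The general case follows by cut--off, mollification, and dominated convergence.

\subsection{Renormalization}

The theory of DiPerna and Lions \cite{DL} gives renormalization for $\gamma\ge2$. Positivity allows one to go lower. The exponent below is that of Bru\`e, Colombo, and De Lellis \cite{BCD} for uniqueness of nonnegative solutions with bounded divergence, which is sharp \cite{BCK}. It also appears in \cite{HPZ}. We include a proof and claim no priority for the lemma.

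\begin{Lemma}\label{LR}
Let $p=a\vr^\gamma$, with $\gamma>1$ if $d=2$ and $\gamma\ge4/3$ if $d=3$. Then every dissipative solution is renormalized.
\end{Lemma}

\begin{proof}
We use only $\vr\in L^\infty(0,T;L^1\cap L^\gamma)$, so we may assume $\gamma<2$. Let $J_\ep$ be the mollifier generated by $J=c\exp(-\sqrt{1+|x|^2})$, so that $|\nabla J_\ep|\le J_\ep/\ep$. Then $\vr_\ep=J_\ep*\vr$ satisfies $\partial_t\vr_\ep+\Div(\vr_\ep\vu)=R_\ep[\vr]$, where
\[
R_\ep[\vr](x)=\vr_\ep\Div\vu+\int\vr(y)\big(\vu(x)-\vu(y)\big)\cdot\nabla J_\ep(x-y)\,dy .
\]
For fixed $n$, the commutator lemma of \cite{DL} gives $R_\ep[\min\{\vr,n\}]\to0$ in $L^1_{t,x}$. Put $s=(\vr-n)^+$ and $m=2/(\gamma-1)$; note that $m\le6$ if $d=3$. By H\"older's inequality,
\[
|R_\ep[s]|\le(J_\ep*s^{m'})^{1/m'}(|\Div\vu|+h_\ep),\quad h_\ep(x)=\frac1\ep\Big(\int|\vu(x)-\vu(y)|^mJ_\ep(x-y)\,dy\Big)^{1/m}.
\]
We have $\|h_\ep\|_2\lesssim\|\nabla\vu\|_2$. Indeed, after scaling to $\ep=1$, the Sobolev--Poincar\'e inequality on the balls $B(x,k)$ gives
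\[
h_1(x)\lesssim\sum_{k\ge1}e^{-k/m}k^C\big(\|\nabla\vu\|_{L^2(B(x,k))}+\mathcal M|\nabla\vu|(x)\big),
\]
where $\mathcal M$ is the maximal operator. Interpolation between the exponents $1$ and $\gamma$ yields
\[
(J_\ep*s^{m'})^{1/m'}\le(J_\ep*s)^{1-\gamma/2}(J_\ep*s^\gamma)^{1/2}.
\]
Since $0\le J_\ep*s\le\vr_\ep$ and $b'$ has compact support,
\[
\|b'(\vr_\ep)R_\ep[s]\|_1\le C(b)\|(\vr-n)^+\|_\gamma^{\gamma/2}\|\nabla\vu\|_2 .
\]
The time integral of the right--hand side tends to $0$ as $n\to\infty$. Hence $b'(\vr_\ep)R_\ep[\vr]\to0$ in $L^1_{t,x}$, which gives \eqref{cont} for every $\tau$. In particular, $b(\vr)$ and $b(\vr)^2$ are weakly continuous in time, so $b(\vr)$ is continuous in $L^2_{\rm loc}$. The $L^\gamma$ bound and the conservation of mass then give $\vr\in C([0,T];L^1)$.
\end{proof}

\section{Relative energy}\label{re}

\subsection{The inequality}

Fix $\bar r\ge1$ with $r\le\bar r$, and put $M=4\bar r$. Let $\chi$ be smooth, $0\le\chi\le1$, with $\chi=1$ on $[0,M]$ and $\chi=0$ on $[2M,\infty)$. Define
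\[
p_M=\chi p,\qquad Q(\xi)=\xi\int_1^\xi\frac{p-p_M}{z^2}\,dz\ge0,\qquad
\cE=\iO\Big[\frac12\vr|\vu-\vW|^2+Q(\vr)\Big]+\mathfrak E .
\]
By \eqref{press}, $0\le(p-p_M)(\xi)\lesssim Q(\xi)+\xi1_{\xi>M}$.

\begin{Lemma}\label{LE}
Let $(\vr,\vu)$ be a renormalized dissipative solution. Let $\vW\in L^2(0,T;\cH)$ and $\nabla\vW\in L^1(0,T;L^\infty)$. Assume that $\vW$ is bounded and $\partial_t\vW\in L^1(t_1,T;L^\infty)$ on each $(t_1,T)$, $t_1>0$, and that $\sqrt\vr\,\vW\to\sqrt{\vr_0}\vu_0$ in $L^2$ as $t\to0$ outside a null set. Then, for a.a. $\tau$,
\begin{multline}\label{rei}
\cE(\tau)+\int_0^\tau\!\!\iO\big[F(\bD\vu)-F(\bD\vW)-p_M(\vr)\Div(\vu-\vW)\big]\\
\le-\int_0^\tau\!\!\iO\vr(\vu-\vW)\cdot(\partial_t\vW+\vW\cdot\nabla\vW)+C\int_0^\tau\|\nabla\vW\|_\infty\Big(\cE+\int_{\{\vr>M\}}\vr\Big),
\end{multline}
provided the first time integral on the right converges at $t=0$.
\end{Lemma}

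\begin{proof}
Formula \eqref{chain} with $\Theta=\int_1^\xi p_Mz^{-2}dz$ gives
\[
\Big[\iO(P-Q)(\vr)\Big]_0^\tau=-\int_0^\tau\!\!\iO p_M(\vr)\Div\vu.
\]
(If $\Theta$ is unbounded at $0$, truncate it first.) We subtract this from the energy inequality, noting that $Q(\vr_0)=0$.

Next, test the momentum equation by $\vW$ and the equation of continuity by $\frac12|\vW|^2$ on $(t_1,\tau)$. For $A=\iO[\vr\vu\cdot\vW-\frac12\vr|\vW|^2]$ this gives
\[
A(\tau)-A(t_1)\ge\int_{t_1}^\tau\!\!\iO\big[\vr(\vu-\vW)\cdot(\partial_t\vW+\vu\cdot\nabla\vW)+p(\vr)\Div\vW-\bS:\nabla\vW\big]-C\int_{t_1}^\tau\|\nabla\vW\|_\infty\mathfrak E .
\]
To justify this, cut $\vW$ off near $\partial\Omega$ and at infinity, and mollify. Since $|\vW|\le\|\nabla\vW\|_\infty\operatorname{dist}(x,\partial\Omega)$, the gradients of the approximations are dominated by an integrable function of $t$.

Every weak $L^2$ limit point of $\sqrt\vr\,\vu$ as $t\to0$ equals $\sqrt{\vr_0}\vu_0$ on $\{\vr_0>0\}$. Hence $A(t_1)\to\frac12\iO\vr_0|\vu_0|^2$. Combine the two inequalities, and use $\bS:\nabla\vW-F^*(\bS)\le F(\bD\vW)$ and the bound on $p-p_M$.
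\end{proof}

\subsection{The corrector}

We measure densities in the weak norm
\[
\|f\|_*=\inf\big\{\|\Xi\|_\ell+\|\beta\|_{3/2}+\|\beta\|_2\ \big|\ f=\Div\Xi+\beta\text{ in }\Omega\big\},\qquad\|\Xi\|_\ell=\|\Xi/\ell\|_2+\|\Xi\|_6 .
\]
As $\|\Xi\|_3\le\|\Xi\|_\ell$, the product rule gives
\begin{equation}\label{prod}
\|Gf\|_*\lesssim(\|G\|_\infty+\|\nabla G\|_3)\|f\|_* .
\end{equation}
Cover $\Omega$ by Whitney balls $B_j$ of radii $\ell_j$. The balls $5B_j\subset\Omega$ have bounded overlap, and $\ell\approx\ell_j$ on $5B_j$. Let $\chi_j\in C_c^\infty(2B_j)$ be a partition of unity, and let $\eta_j\in C_c^\infty(4B_j)$ equal $1$ on $3B_j$. Derivatives of order $k$ of these functions are $O(\ell_j^{-k})$. With $\Gamma$ the fundamental solution of $\Delta$ in $R^d$, put
\[
\cZ f=\sum_j\eta_j\vZ_j,\qquad\vZ_j=\nabla\Gamma*(\chi_jf).
\]

\begin{Lemma}\label{LC}
Let $f\in L^2\cap L^\infty(\Omega)$. Then $\cZ f\in\cH$, and
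\begin{gather}
\|\cZ f\|_\infty+\|\Div\cZ f\|_\infty\lesssim\|f\|_\infty,\qquad\|\nabla\cZ f\|_q\lesssim q\|f\|_q\quad(2\le q<\infty),\label{c1}\\
\|\cZ f\|_\ell+\|\Div\cZ f-f\|_2+\|\curl\cZ f\|_2\lesssim\|f\|_* .\label{c2}
\end{gather}
If $f$ depends on time and $\partial_tf+\Div(f\vU)=h$, then
\begin{equation}\label{c3}
\|D_t\cZ f\|_3\lesssim\|h\|_*+(\|\nabla\vU\|_6+\|\vU\|_6)\|f\|_* .
\end{equation}
\end{Lemma}

\begin{proof}
Let $z=\sum_j1_{5B_j}|\vZ_j|$. Since $\Div\vZ_j=\chi_jf$ and $\curl\vZ_j=0$, we have
\[
|\cZ f|/\ell+|\Div\cZ f-f|+|\curl\cZ f|\lesssim z/\ell.
\]
Young's inequality gives $\|z/\ell\|_q\lesssim\|f\|_q$ for $2\le q\le\infty$. Together with the Calder\'on--Zygmund estimate, this proves \eqref{c1} and $\cZ f\in\cH$.

If $f=\Div\Xi+\beta$, then $\chi_jf=\Div(\chi_j\Xi)-\Xi\cdot\nabla\chi_j+\chi_j\beta$. The Calder\'on--Zygmund, Young, and Sobolev inequalities give
\[
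\|\vZ_j\|_{L^2(5B_j)}\lesssim\|\Xi\|_{L^2(2B_j)}+\ell_j\|\beta\|_{L^2(2B_j)},\qquad
\|\vZ_j\|_{L^6(5B_j)}\lesssim\|\Xi\|_{L^6(2B_j)}+\|\beta\|_{L^2(2B_j)} .
\]
Summation yields $\|z\|_\ell\lesssim\|f\|_*$, and hence \eqref{c2}. The same argument shows $\|\cZ h\|_\ell\lesssim\|h\|_*$ for a distribution $h$.

Let $\vU_j$ be $\vU$ multiplied by a cut--off function equal to $1$ on $4B_j$ and supported in $5B_j$. Put $\mathbb Q=\nabla\Delta^{-1}\Div$, $k_j=\vU\cdot\nabla\chi_j$, and $\omega=|\nabla\vU|+|\vU|/\ell$. Then
\[
D_t\cZ f=\cZ h+\sum_j\Big[(\vU\cdot\nabla\eta_j)\vZ_j+\eta_j\nabla\Gamma*(k_jf)+\eta_j\big(\vU_j\cdot\nabla\vZ_j-\mathbb Q(\vU_j\Div\vZ_j)\big)\Big].
\]
In the second term, write $k_jf=\Div(k_j\Xi)-\Xi\cdot\nabla k_j+k_j\beta$, where $|k_j|+\ell_j|\nabla k_j|\lesssim\omega$. For the third term, we use $\curl\vZ_j=0$ and $\Div\Div(\vU_j\otimes\vZ_j-\vZ_j\otimes\vU_j)=0$ to obtain
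\[
\vU_j\cdot\nabla\vZ_j-\mathbb Q(\vU_j\Div\vZ_j)=(\mathbb Q-\mathrm{Id})\Big(\sum_iZ_j^i\nabla U_j^i\Big)+\mathbb Q(\vZ_j\cdot\nabla\vU_j-\vZ_j\Div\vU_j).
\]
Thus the $j$-th bracket is supported in $4B_j$, and its $L^3$ norm is at most a constant times
\[
\|\omega(z+|\Xi|)\|_{L^3(5B_j)}+\|\omega\beta\|_{L^{3/2}(2B_j)}.
\]
The sum is therefore bounded in $L^3$ by $C\|\omega\|_6\|f\|_*$, and \eqref{hardy} gives \eqref{c3}.
\end{proof}

\subsection{Lipschitz truncation}

We need the Whitney--type truncation of \cite{DKS} with a variable level. In the next lemma, $\nabla$ is the full gradient in $R^{1+d}$, and $\langle\cdot\rangle_K$ is the mean over a cube $K$.

\begin{Lemma}\label{LT}
Let $D=I\times\Omega$, where $I$ is an open interval, $|I|\le1$, and $\Omega\ne\mathbb T^d$. Let $v\in W^{1,1}_{\rm loc}\cap L^\infty(R^{1+d})$ vanish outside $D$. Suppose $|\nabla v|\le\Lambda+g$, where $1\le\Lambda\in L^2_{\rm loc}$ and $0\le g\in L^2$. Then there is $\tilde v$, vanishing outside $D$, with $v-\tilde v\in W^{1,2}$ and
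\[
\|\tilde v\|_{L^\infty}\le\|v\|_{L^\infty},\qquad|\nabla\tilde v|\le C(\mathcal M\Lambda^2)^{1/2},\qquad\|\nabla(v-\tilde v)\|_{L^2}\le C\|g\|_{L^2}.
\]
The constant $C$ is independent of $I$.
\end{Lemma}

\begin{proof}
Take finitely many shifted dyadic grids such that each cube lies in the interior of a grid cube of comparable size. Call a grid cube $K$ bad if $\int_Kg^2>\int_K\Lambda^2$, and let $\cO$ be the union of the interiors of the bad cubes. Bad cubes have bounded size, and the maximal ones in each grid are disjoint. Hence
\[
\int_\cO\Lambda^2\lesssim\|g\|_{L^2}^2,\qquad\|\nabla v\|_{L^2(\cO)}\lesssim\|g\|_{L^2}.
\]
Outside $\cO$, we have $g\le\Lambda$ a.e. by Lebesgue's theorem.

Let $K_i$ be Whitney cubes of $\cO$ with $2K_i\subset\cO$, and let $\varphi_i\in C_c^\infty(\frac98K_i)$ be the associated partition of unity. Let $v_i$ be the mean of $v$ over $\frac98K_i$ if this cube lies in $D$, and $v_i=0$ otherwise. Set
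\[
\tilde v=v-\sum_i\varphi_i(v-v_i).
\]
A cube centred outside $D$ has a fixed fraction of its volume outside $D$. Therefore Poincar\'e's inequality holds for $v-v_i$ on $\frac32K_i$, for both choices of $v_i$. It follows that the series converges in $W^{1,2}$, and $\|\nabla(v-\tilde v)\|_{L^2}\lesssim\|\nabla v\|_{L^2(\cO)}$.

Outside $\cO$, we have $|\nabla\tilde v|=|\nabla v|\le2\Lambda$ a.e. For each $i$, choose a grid cube $K$ of size comparable to $K_i$ whose interior contains a point outside $\cO$ and all cubes $\frac32K_k$ with $K_k$ adjacent or equal to $K_i$. This cube is not bad. On $K_i$ we have $\nabla\tilde v=\sum_k(v_k-v_i)\nabla\varphi_k$, so
\[
|\nabla\tilde v|\lesssim\langle\Lambda+g\rangle_K\lesssim\langle\Lambda^2\rangle_K^{1/2}\le(\mathcal M\Lambda^2)^{1/2}.
\]
The remaining assertions hold because $\tilde v=\sum_i\varphi_iv_i$ in $\cO$.
\end{proof}

If $\Lambda-1$ depends only on the first variable and is supported in $I$, then so does $\mathcal M\Lambda^2$ depend only on that variable. The weak type $(1,1)$ estimate gives
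\begin{equation}\label{kol}
\int_I(\mathcal M\Lambda^2)^{1/2}\lesssim|I|^{1/2}\|\Lambda\|_{L^2(I)} .
\end{equation}

\section{Weak--strong uniqueness}\label{ws}

\subsection{Bounded density}

\begin{Theorem}[{\bf Weak--strong uniqueness, bounded density}]\label{T1}
Let $\Omega$ be as in Section \ref{sw}, let the fluid be Newtonian, and let $p$ satisfy \eqref{press}. Let $(r,\vU)$ be a strong solution and $(\vr,\vu)$ a renormalized dissipative solution in $(0,T)\times\Omega$, with the same initial data. Then
\[
\vr=r,\quad\vu=\vU\quad\text{in }(0,T)\times\Omega,\qquad\mathfrak E=0,\quad\mathfrak R=0 .
\]
If $p=a\vr^\gamma$, with $d=2$, $\gamma>1$, or $d=3$, $\gamma\ge4/3$, the conclusion holds for every dissipative solution.
\end{Theorem}

\begin{Remark}
Definition \ref{Ds} includes the solutions of finite mass in the class of Cho and Kim \cite{CK} and Huang, Li, and Xin \cite{HLX}, which is the class used in \cite[Section 5]{FN}. For these, Theorem \ref{T1} needs no condition on $\nabla\vr_0^{\gamma-1}$, on the support of $\vr_0$, or on its rate of decay. For arbitrary bounded densities, we verify the existence of strong solutions only on the torus.
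\end{Remark}

\begin{proof}
The last assertion follows from the first one and Lemma \ref{LR}.

\medskip\noindent{\bf Step 1. Reduction to short times.}
Suppose the conclusion holds on $(0,t_0)$. Comparing the momentum equations, we get $\iO\bS:\nabla\vU=\cA(\vU,\vU)$ there, whence
\[
\iO[F(\bD\vu)+F^*(\bS)]\ge\cA(\vU,\vU).
\]
Subtract the momentum and energy balances of $(r,\vU)$ on $(0,t_0)$ from those of $(\vr,\vu)$. This shows that $(\vr,\vu)$ is a dissipative solution on $(t_0,T)$ with the data $(r,r\vU)(t_0)$. It is therefore enough to prove the theorem on some interval $(0,T_1)$.

Below, $T_1\le1/2$ is small. Constants may depend on the two solutions, but not on $T_1$ or on the parameter $\ep$ introduced in Step 2. With $\alpha=\alpha_0+t^{-3/4}$, we have
\begin{equation}\label{al}
\|\alpha\|_{L^2(t/2,t)}\lesssim t^{-1/4},\qquad\int_0^t\alpha\lesssim t^{1/4}.
\end{equation}
Moreover, for $t\le T_1$ and $\vv\in\cH$,
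\begin{equation}\label{poi}
\|\vv\|_\cH^2\lesssim\cA(\vv,\vv)+\iO\vr|\vv|^2 .
\end{equation}
On the torus this holds because $\iO\vr\chi(\vr)\ge\frac12\iO\vr_0$ for small times. In the other cases it is Sobolev's inequality.

\medskip\noindent{\bf Step 2. The corrected velocity and large densities.}
Define
\[
f=p_M(\vr)-p(r),\qquad\vZ=\nu^{-1}\cZ f,\qquad\vV=\vU+\vZ,\qquad\vw=\vu-\vV .
\]
The function $f$ is bounded in $L^1\cap L^\infty$. By \eqref{c1},
\begin{equation}\label{Vb}
\|\vV\|_\infty\lesssim t^{-1/4},\qquad\|\Div\vV\|_\infty\lesssim\alpha,\qquad\|\nabla\vV\|_q\lesssim q\alpha\quad(2\le q<\infty).
\end{equation}
Put $\pi(\xi)=p_M(\xi)-\xi p_M'(\xi)$, and let
\[
N(t)=\sum_b\|b(\vr)-b(r)\|_*,\qquad b\in\{\xi\chi,\ p_M,\ \pi,\ \pi p_M\}.
\]
By \eqref{press}, each of these $b$ has the form $\xi\phi(\xi)$, where $\phi$ and $\xi\phi'$ are bounded and vanish for $\xi\ge2M$. The function $N$ is continuous.

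With $\kappa(t,x,\xi)=(G(t,x)+p_M(\xi))/\nu$, the construction of $\vZ$ and \eqref{c2} give
\begin{equation}\label{div}
\Div\vU=\kappa(t,x,r),\qquad\Div\vu=\kappa(t,x,\vr)+e,\qquad\|e\|_2\lesssim\|\nabla\vw\|_2+N .
\end{equation}
The renormalized equations then show that $h=\partial_tf+\Div(f\vU)$ equals
\[
-\Div\big(p_M(\vr)(\vw+\vZ)\big)+\pi(\vr)e+\nu^{-1}\big[G(\pi(\vr)-\pi(r))+(\pi p_M)(\vr)-(\pi p_M)(r)\big].
\]
By \eqref{hardy}, $\|\min\{\vr,1\}\vw\|_\ell\lesssim\|\vw\|_\cH$. Hence \eqref{prod}, \eqref{c2}, and \eqref{c3} yield
\begin{equation}\label{DZ}
\|D_t\vZ\|_3\lesssim\|\vw\|_\cH+\alpha N .
\end{equation}

Next, let $m(t)=\bar r\exp\int_0^t\|\Div\vV\|_\infty$, so that $m\le2\bar r$ for small $T_1$. Let $B=\iO\vr\,[(1-m/\vr)^+]^2$. Then $B(0)=0$, and \eqref{chain} gives
\[
B'=-2\iO(1-m/\vr)^+(m'+m\Div\vu)\le2\sqrt m\,B^{1/2}\|\Div\vw\|_2 .
\]
Consequently,
\begin{equation}\label{B}
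\int_{\{\vr>M\}}\vr(t)\le4B(t)\lesssim t\int_0^t\|\vw\|_\cH^2 .
\end{equation}

Let $Y=\int_0^{T_1}\|\vw\|^2_\cH$, and note that $Y\to0$ as $T_1\to0$. We fix any $\ep>0$ with $Y\le\ep\le1/4$, and put $L(t)=\log(1/(\ep t))$. By \eqref{al},
\begin{equation}\label{La}
\int_0^{T_1}L\alpha\lesssim T_1^{1/5}\log(1/\ep).
\end{equation}

\medskip\noindent{\bf Step 3. Nonlinear functions of the density.}
We claim that, for a suitable $C_1$,
\begin{equation}\label{N}
N^2(t)+B(t)\lesssim t\,\cN(t),\qquad\cN(t):=\int_0^te^{C_1\int_\tau^tL\alpha}\big(\|\vw\|_\cH^2+\ep^2\tau^2\alpha^2\big)\,d\tau .
\end{equation}
For $B$, this follows from \eqref{B}.

To estimate $N$, let $\delta=(\ep t)^8$. Define $\vU_\delta$ by mollifying $\vU$ in space at scale $\delta$, and multiplying by a standard cut--off function equal to $0$ on $\{\ell\le\delta\}$ and to $1$ on $\{\ell\ge3\delta\}$. Morrey's inequality with the exponents $\log(1/\delta)$ and $12$ gives
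\[
\|\nabla\vU_\delta\|_\infty\lesssim L\alpha,\qquad|\vU-\vU_\delta|\lesssim\alpha\min\{\delta,\ell\}^{3/4}\le\alpha\,\ep t\,\ell^{5/8}.
\]
The function $\ell^{-3/8}$ is square integrable near $\partial\Omega$. Hence the functions
\[
s_1=\vr1_{\vr\le4M}|\vu-\vU_\delta|+r|\vU-\vU_\delta|,\qquad s_2=\vr1_{\vr\le4M}|e|
\]
satisfy
\begin{equation}\label{src}
\|s_1\|_\ell+\|s_2\|_{3/2}+\|s_2\|_2\lesssim\|\vw\|_\cH+N+\ep t\alpha .
\end{equation}

In the following computation we may take $G$ to be smooth in $x$. Indeed, replacing $G$ by smooth approximations with the same bounds adds to $s_2$ a term that tends to zero in $L^1(0,T_1;L^{3/2}\cap L^2)$.

Fix $t$, one of the functions $b=\xi\phi$, and $\varphi\in C_c^\infty(\Omega)$. For $\tau\le t$, solve
\[
X'(s)=\vU_\delta(s,X),\qquad(\log\zeta)'(s)=-\kappa(s,X,\zeta),\qquad(X,\zeta)(\tau)=(x,\xi),
\]
and put $\Theta(\tau,x,\xi)=\varphi(X(t))\phi(\zeta(t))$. Then
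\[
\partial_\tau\Theta+\vU_\delta\cdot\nabla_x\Theta-\kappa\,\xi\partial_\xi\Theta=0.
\]
For small $T_1$ we have $\zeta\ge\xi/2$, so $\Theta=0$ for $\xi>4M$. Apply \eqref{chain} to both solutions and use \eqref{div}. The initial terms cancel, and
\begin{equation}\label{dual}
\iO\varphi\,[b(\vr)-b(r)](t)=\int_0^t\!\!\iO\Big[\vr(\vu-\vU_\delta)\cdot\nabla_x\Theta(\vr)-r(\vU-\vU_\delta)\cdot\nabla_x\Theta(r)-\vr e\,(\xi\partial_\xi\Theta)(\vr)\Big].
\end{equation}
Since $\xi\partial_\xi\kappa$ is bounded, differentiation of the equation for $\log\zeta$ gives
\[
\nabla_x\Theta=\phi(\zeta(t))\nabla_x^tX(t)\,(\nabla\varphi)(X(t))+\varphi(X(t))\,\Gamma_1,\qquad\xi\partial_\xi\Theta=\varphi(X(t))\,\Gamma_2,
\]
where $\Gamma_1$, $\Gamma_2$ are independent of $\varphi$, and
\[
|\Gamma_1|\lesssim\int_\tau^t|\nabla G|(s,X(s))\,|\nabla_xX(s)|\,ds,\qquad|\Gamma_2|\lesssim1 .
\]
The maps $x\mapsto X(s)$ are bi--Lipschitz and fix $\partial\Omega$. Their Lipschitz constants, their Jacobians, the ratios $\ell(X(s))/\ell(x)$, and the reciprocals of these quantities are bounded by $\exp(C\int_\tau^tL\alpha)$.

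Now change variables from $x$ to $X(t)$ in \eqref{dual}. The terms containing $\nabla\varphi$ define a field $\Xi$, and those containing $\varphi$ define a function $\beta$, such that $b(\vr)-b(r)=\Div\Xi+\beta$ at time $t$. By Minkowski's and H\"older's inequalities,
\begin{align*}
\|\Xi\|_\ell&\lesssim\int_0^te^{C\int_\tau^tL\alpha}\|s_1\|_\ell\,d\tau,\\
\|\beta\|_{3/2}+\|\beta\|_2&\lesssim\int_0^te^{C\int_\tau^tL\alpha}\Big[\|s_2\|_{3/2}+\|s_2\|_2+(\|s_1\|_3+\|s_1\|_6)\int_\tau^t\|\nabla G\|_3\Big]d\tau .
\end{align*}
We insert \eqref{src} and remove $N$ from the right--hand side by Gronwall's lemma. The Cauchy--Schwarz inequality in time then gives \eqref{N}.

In particular, by \eqref{La} and $Y\le\ep$, we have for small $T_1$
\begin{equation}\label{crude}
\cN\le\cN(T_1)\lesssim\ep^{7/8}.
\end{equation}

\medskip\noindent{\bf Step 4. An admissible test function.}
We construct $\vW=\vV-\vH$, vanishing on $\partial\Omega$, and a function $\Lambda(t)\ge L\alpha$ such that
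\begin{gather}
|\vW|\lesssim t^{-1/4},\qquad|\nabla\vW|+t^{1/2}|\partial_t\vW|\le\Lambda(t),\qquad\int_0^{T_1}\Lambda\lesssim T_1^{1/5}\log(1/\ep),\label{W}\\
\sup_{t<T_1}t^{-1/2}\|\vH(t)\|_2+\|\nabla\vH\|_{L^2(0,T_1;L^2)}+\|D_t\vH\|_{L^1(0,T_1;L^2)}\lesssim\ep^{9/16}.\label{H}
\end{gather}
Since $\partial_t\vV=D_t\vU+D_t\vZ-\vU\cdot\nabla\vV$, we have
\begin{equation}\label{pt}
|\nabla\vV|+t^{1/2}|\partial_t\vV|+t^{-1/2}|\vV|\lesssim\alpha+|\nabla\vV|+t^{1/2}|D_t\vZ| .
\end{equation}
We split each of the last two terms into a function of time and a small remainder.

By \eqref{Vb}, $\|\nabla\vV\|_q\le C_2q\alpha$. Take $q=4L(t)$, and let $g_1$ be the restriction of $|\nabla\vV|$ to the set where it exceeds $\mathrm e\,C_2q\alpha$. By Chebyshev's inequality,
\[
\|g_1\|_2\le\mathrm e\,C_2q\alpha\,\mathrm e^{-q/2}\lesssim\ep t\alpha.
\]
Let $k(t)=t^{1/2}\|D_t\vZ\|_3$, and let $g_2$ be the restriction of $t^{1/2}|D_t\vZ|$ to the set where it exceeds $\ep^{-1/4}k$. Then $\|g_2\|_2\le\ep^{1/8}k$. Thus \eqref{pt} is bounded by $C(\Lambda_0+g)$, where
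\[
\Lambda_0=L\alpha+\ep^{-1/4}k,\qquad g=g_1+g_2.
\]

Extend $\vV$, $\Lambda_0$, $k$, and $g$ evenly across $t=T_1$. Put $t_j=2^{-j}T_1$ and $I_j=(t_j/2,3t_j/2)$, $j\ge0$. By \eqref{al}, \eqref{DZ}, \eqref{N}, and \eqref{crude}, we have $\|k\|_{L^2(I_j)}\lesssim t_j^{1/2}\ep^{7/16}$. Hence
\begin{equation}\label{dy}
\|\Lambda_0\|_{L^2(I_j)}\lesssim L(t_j)\,t_j^{-1/4},\qquad\|g\|_{L^2(I_j;L^2)}\lesssim t_j^{1/2}\ep^{9/16}.
\end{equation}
Let $\theta_j\in C_c^\infty(I_j)$ satisfy $\sum_j\theta_j=1$ on $(0,T_1]$ and $|\theta_j'|\lesssim1/t_j$. In the variables $(t/\sqrt{t_j},x)$, the full gradient of $\theta_j\vV$ is bounded by $C(\Lambda_0+g)1_{I_j}$. We apply Lemma \ref{LT} to $\theta_j\vV$ in these variables, and define $\vW$ as the sum of the truncations. On the torus, we first multiply by a fixed finite partition of unity, which reduces $\Omega$ to a cube.

Lemma \ref{LT}, \eqref{kol}, and \eqref{dy} give the pointwise bounds in \eqref{W}, with
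\[
\int_0^{T_1}\Lambda\lesssim\sum_jL(t_j)t_j^{1/4}\lesssim T_1^{1/5}\log(1/\ep).
\]
The $j$-th summand $\vH_j$ of $\vH$ vanishes for $t\notin I_j$, and
\[
\|\nabla\vH_j\|_{L^2(I_j;L^2)}+t_j^{1/2}\|\partial_t\vH_j\|_{L^2(I_j;L^2)}\lesssim t_j^{1/2}\ep^{9/16}.
\]
In particular, $\sup_t\|\vH_j\|_2\le\|\partial_t\vH_j\|_{L^1(I_j;L^2)}\lesssim t_j^{1/2}\ep^{9/16}$. Summing over $j$ and using $\|\vU\|_\infty\lesssim t^{-1/4}$, we obtain \eqref{H}.

Finally, we check the initial condition of Lemma \ref{LE}. We have
\[
\|\sqrt\vr\,\vW-\sqrt r\,\vU\|_2\lesssim t^{-1/4}B^{1/2}+\|\vZ\|_2+\|\vH\|_2+\|1_{\vr\le M}\sqrt\vr-\sqrt r\|_3\|\vU\|_6 .
\]
The right--hand side is bounded and tends to $0$ as $t\to0$. This follows from \eqref{c2}, \eqref{N}, \eqref{H}, and the continuity of both densities in $L^1$. In particular, $\cE\in L^\infty(0,T_1)$.

\medskip\noindent{\bf Step 5. Conclusion.}
We use $\vW$ in Lemma \ref{LE}. Put $\vv=\vu-\vW=\vw+\vH$ and $\mathbf c=\partial_t\vW+\vW\cdot\nabla\vW$. Then
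\[
\iO[F(\bD\vu)-F(\bD\vW)]=\tfrac12\cA(\vv,\vv)+\cA(\vU,\vv)+\cA(\vZ,\vv)-\cA(\vH,\vv).
\]
By \eqref{form} and \eqref{c2},
\[
\cA(\vZ,\vv)=\iO f\Div\vv+O(N\|\nabla\vv\|_2).
\]
Together with \eqref{mom}, this cancels the pressure term in \eqref{rei}. We are left with
\begin{equation}\label{main}
\cE(\tau)+\frac12\int_0^\tau\cA(\vv,\vv)\le C\int_0^\tau\Big[\Lambda(\cE+B)+(N+\|\nabla\vH\|_2)\|\nabla\vv\|_2\Big]+\int_0^\tau(J_1+J_2+J_3),
\end{equation}
where, with $\chi=\chi(\vr)$,
\[
J_1=\iO(r-\vr\chi)D_t\vU\cdot\vv,\qquad J_2=\iO\vr\chi\,\vv\cdot(D_t\vU-\mathbf c),\qquad J_3=-\iO\vr(1-\chi)\vv\cdot\mathbf c .
\]
The estimates below also verify the convergence at $t=0$ required in Lemma \ref{LE}.

For $J_1$, write $r-\vr\chi=\Div\Xi+\beta$ and integrate by parts:
\[
|J_1|\le\|\Xi\|_3\|\nabla(D_t\vU\cdot\vv)\|_{3/2}+\|\beta\|_{3/2}\|D_t\vU\cdot\vv\|_3 .
\]
Taking the infimum over all representations, we get $|J_1|\lesssim N\|D_t\vU\|_\cH\|\vv\|_\cH$.

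For $J_2$, we have $\mathbf c-D_t\vU=D_t\vZ-D_t\vH+(\vZ-\vH)\cdot\nabla\vW$ and $\|\vr\chi\vv\|_{3/2}+\|\vr\chi\vv\|_2\lesssim\cE^{1/2}$. By \eqref{DZ},
\[
|J_2|\lesssim\cE^{1/2}\big(\|\vw\|_\cH+\Lambda N+\Lambda\|\vH\|_2+\|D_t\vH\|_2\big).
\]

For $J_3$, \eqref{W} gives $|\mathbf c|\lesssim t^{-1/2}\Lambda$. Hence
\[
|J_3|\lesssim t^{-1/2}\Lambda B^{1/2}\cE^{1/2}\lesssim\Lambda(\cE+\cN).
\]

Moreover, by the definition of $\cN$ and \eqref{H},
\[
\cN(\tau)\le C_1\int_0^\tau\Lambda\cN+2\int_0^\tau\|\vv\|_\cH^2+C\ep^{9/8}.
\]
Add a small multiple of this inequality to \eqref{main}. Then use \eqref{poi}, \eqref{N}, \eqref{H}, and Young's inequality. For $\Phi=\cE+\cN+\ep^{9/8}$, which satisfies $\cE^{1/2}\le\ep^{-9/16}\Phi$, we obtain
\[
\Phi(\tau)\le C\ep^{9/8}+C\int_0^\tau\Big(\Lambda+t\|D_t\vU\|_\cH^2+\ep^{-9/16}\|D_t\vH\|_2\Big)\Phi\quad\text{for a.a. }\tau<T_1 .
\]
By \eqref{cl}, \eqref{W}, \eqref{H}, and Gronwall's lemma,
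\[
\Phi\le C\ep^{9/8-CT_1^{1/5}}\le C_3\,\ep^{17/16}\quad\text{for small }T_1 .
\]
In particular, $Y\le\cN(T_1)\le C_3\ep^{17/16}$.

Choose $T_1$ so small that also $C_3Y^{1/16}<1$. If $Y>0$, the choice $\ep=Y$ gives a contradiction. Hence $Y=0$, and we may let $\ep\to0$. This yields $\mathfrak E=0$ and $N=B=0$ on $(0,T_1)$. Thus $\vZ=0$ and $\vu=\vU$. Finally, $\vr\le M$, so $\vr=\vr\chi(\vr)=r$.
\end{proof}

\subsection{General rheological law}\label{gr}

If the strong density has a Sobolev derivative, no corrector is needed, and the fluid may be non--Newtonian. As in \cite{FN}, suppose that $F$ is convex, $0\le F(\bD)\lesssim|\bD|^2$, and
\begin{equation}\label{F}
F(\bD+\mathbb K)-F(\bD)-\bS:\mathbb K\gtrsim\Big|\mathbb K-\frac1d\operatorname{tr}[\mathbb K]\,\mathbb I\Big|^2\quad\text{whenever }\bS\in\partial F(\bD).
\end{equation}

\begin{Theorem}[{\bf Weak--strong uniqueness, general rheological law}]\label{T2}
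Let $\Omega$ be a bounded Lipschitz domain, let $p=a\vr^\gamma$ with $\gamma>1$, and let $F$ be as above. Let $r\ge0$ and $\vU$ be continuous on $[0,T]\times\overline\Omega$ and solve \eqref{I1}, \eqref{I2} with a stress in $\partial F(\bD\vU)$. Assume
\[
\nabla r\in L^2(0,T;L^3),\quad\nabla\vU\in L^2(0,T;L^\infty),\quad\partial_t\vU\in L^2(0,T;L^q),\quad q>\max\Big\{3,\frac d{\gamma-1}\Big\}.
\]
Then every renormalized dissipative solution with the same data coincides with $(r,\vU)$.
\end{Theorem}

\begin{Remark}
For $d/2<\gamma\le2$, this contains the no--slip case of \cite[Theorem 4.1]{FN}, in view of Lemma \ref{LR}.
\end{Remark}

\begin{proof}
Let $\vW=\vU$, $\vw=\vu-\vU$, $\sigma=\int_0^\vr\chi(z)\,dz-r$, and $\Phi=\cE+\|\sigma\|_2^2$. Then $\sigma$ is bounded, and
\[
|\vr\chi(\vr)-r|+|p_M(\vr)-p(r)|+1_{\vr>M}\lesssim|\sigma|,\qquad\int_{\{\vr>M\}}\vr^\gamma\lesssim\Phi .
\]
The renormalized equation gives
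\begin{align*}
\frac d{dt}\|\sigma\|_2^2&=\iO\Big[\sigma^2\Div\vu-2\sigma\big(\vw\cdot\nabla r+\vr\chi(\vr)\Div\vu-r\Div\vU\big)\Big]\\
&\lesssim\|\nabla\vU\|_\infty\Phi+(1+\|\nabla r\|_3)\Phi^{1/2}\|\nabla\vw\|_2 .
\end{align*}
Let $s=\min\{\gamma,2\}$. Choose $m$ with $W^{1,2}\subset L^m$ and $1/q\le(s-1)(1/2-1/m)$. By H\"older's inequality,
\begin{equation}\label{hi}
\|1_{\vr>M}\vr\vw\|_{q'}\lesssim\|1_{\vr>M}\vr^{s/2}\|_2\|\sqrt\vr\,\vw\|_2^{2-s}\|\vw\|_m^{s-1}\lesssim\Phi^{(3-s)/2}\|\nabla\vw\|_2^{s-1}.
\end{equation}
In particular, $\vr\vu,\vr\vU\in L^2(0,T;L^{q'})$, so the proof of Lemma \ref{LE} applies to $\vW=\vU$. By \eqref{F}, Korn's inequality, and the momentum equation for $\vU$,
\[
\cE(\tau)+c\int_0^\tau\|\nabla\vw\|_2^2\le\int_0^\tau\!\!\iO\Big[(p_M(\vr)-p(r))\Div\vw+(r-\vr)D_t\vU\cdot\vw\Big]+C\int_0^\tau\|\nabla\vU\|_\infty\Phi .
\]
By \eqref{hi}, the space integral on the right is at most a constant times
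\[
(1+\|D_t\vU\|_3)\Phi^{1/2}\|\nabla\vw\|_2+\|D_t\vU\|_q\Phi^{(3-s)/2}\|\nabla\vw\|_2^{s-1}.
\]
Since $2/(3-s)\le2$, Young's inequality and Gronwall's lemma give $\Phi=0$ and $\vw=0$.
\end{proof}

\section{Weak--strong uniqueness, periodic domain}\label{per}

Let $\Omega=\mathbb T^d$, $p=a\vr^\gamma$ with $\gamma\ge1$, and $\vu_0\in W^{1,2}$. We use the local existence result of Danchin and Mucha \cite[Remark 1.3 and Appendix C]{DM}; see also Desjardins \cite{De}. It needs no restriction on the viscosities, and the planar case consists of the flows independent of $x_3$. On some interval $(0,T_*)$, it provides a solution $(r,\vU)$ with $r\in C([0,T_*];L^1)$ and $\sqrt r\,\vU\in C([0,T_*];L^2)$ that satisfies the energy balance. This solution is a limit of smooth solutions with positive density, for which the bounds
\begin{equation}\label{dm}
r\in L^\infty L^\infty,\quad\vU\in L^\infty W^{1,2},\quad\sqrt r\,\vb\in L^2L^2,\quad\sqrt{tr}\,\vb\in L^\infty L^2,\quad\sqrt t\,\vb\in L^2W^{1,2}
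\end{equation}
hold uniformly, where $\vb=D_t\vU$.

We show that this solution is strong. By weak lower semicontinuity, it suffices to derive \eqref{cl} for smooth solutions, with constants depending only on the bounds \eqref{dm}.

\medskip\noindent{\bf Step 1.}
The momentum equation reads $r\vb=\nabla G+\mu\Div\curl\vU$. Hence
\[
\|\nabla G\|_q+\|\nabla\curl\vU\|_q\lesssim\|r\vb\|_q,\qquad1<q<\infty.
\]
By interpolation,
\[
\|G\|_\infty+\|\curl\vU\|_\infty+\|\nabla G\|_3\lesssim1+\|r\vb\|_2^{1/2}\|\vb\|_6^{1/2},
\]
and $t^{1/4}$ times the right--hand side belongs to $L^2(0,T_*)$. Moreover,
\[
\|\nabla\vU\|_q\lesssim q(\|\Div\vU\|_\infty+\|\curl\vU\|_\infty),\qquad 2\le q<\infty.
\]
For $A=1+|\nabla\vU|$, Sobolev's inequality gives
\begin{equation}\label{A}
\|A\|_6\lesssim t^{-1/2},\quad\|A\|_4^4\le\|A\|_2\|A\|_6^3\lesssim t^{-3/2},\quad\|A\|_{12}^4\lesssim1+\|r\vb\|_{12/5}^4\lesssim1+t^{-3/2}\|\vb\|_6 .
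\end{equation}
Also $\|\vU\|_\infty\lesssim\|\vU\|_6^{1/2}\|\vU\|_{W^{1,6}}^{1/2}\lesssim t^{-1/4}$. It remains to show that $t^{3/4}\|\vb\|_\infty\in L^2(0,T_*)$.

\medskip\noindent{\bf Step 2.}
Following Hoff \cite{Ho1}, apply $\partial_t+\Div(\vU\,\cdot\,)$ to the momentum equation. This gives
\[
rD_t\vb=\Div\big(\bS(\nabla\vb)+\mathbb B\big),
\]
where $\mathbb B$ is a quadratic polynomial in $\nabla\vU$ and $p(r)$. Since $D_t\nabla\vU=\nabla\vb-\nabla\vU\nabla\vU$ and $D_tp(r)=-\gamma p(r)\Div\vU$, we have
\[
|\mathbb B|\lesssim A^2,\qquad|D_t\mathbb B|\lesssim A|\nabla\vb|+A^3.
\]
Let $K=\iO[\frac12\bS(\nabla\vb)+\mathbb B]:\nabla\vb$. Multiplying the equation by $D_t\vb$ and using $\nabla D_t\vb=D_t\nabla\vb+\nabla\vb\nabla\vU$, we get
\[
K'+\iO r|D_t\vb|^2\lesssim\iO\big[A|\nabla\vb|^2+A^3|\nabla\vb|\big]\lesssim\|\nabla\vb\|_2^{1/2}\|\nabla\vb\|_6^{3/2}+\|A\|_{12}^2\|\nabla\vb\|_6 .
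\]
The elliptic estimate for the same equation is $\|\nabla\vb\|_6\lesssim\|\sqrt rD_t\vb\|_2+\|A\|_{12}^2$. Therefore
\[
K'+c\|\nabla\vb\|_6^2\lesssim\|\nabla\vb\|_2^2+\|A\|_{12}^4,\qquad-\|A\|_4^4\lesssim K\lesssim\|\nabla\vb\|_2^2+\|A\|_4^4 .
\]
Multiply the differential inequality by $t^2$ and integrate. By \eqref{dm} and \eqref{A}, we obtain $t\|\nabla\vb\|_6\in L^2(0,T_*)$. Hence
\[
t^{3/4}\|\vb\|_\infty\lesssim\big(t^{1/2}\|\vb\|_6\big)^{1/2}\big(t\|\vb\|_{W^{1,6}}\big)^{1/2}\in L^2(0,T_*).
\]
So $(r,\vU)$ is strong. By Theorem \ref{T1}, every renormalized dissipative solution with the same data coincides with it on $(0,T_*)$.

\medskip\noindent{\bf Step 3.}
Now consider two renormalized dissipative solutions on $(0,T)$ with the same data. Suppose that one of them satisfies
\begin{equation}\label{crit}
\vr\in L^\infty((0,T)\times\mathbb T^d),\qquad\vu\in L^\infty(0,T;W^{1,2}(\mathbb T^d)).
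\end{equation}
Let $t_0\ge0$ be the supremum of the times up to which they coincide, have no defects, and satisfy the energy balance with dissipation $\cA(\vu,\vu)$. Suppose $t_0<T$.

We have $\vr\in C([0,T];L^q)$ for all $q<\infty$, and $W^{1,2}\subset L^4$ compactly. Hence the momentum at $t_0$ is $\vr(t_0)\vu_*$ for some $\vu_*\in W^{1,2}$, and the energy balance holds up to $t_0$. As in Step 1 of the proof of Theorem \ref{T1}, both solutions restart at $t_0$ from the data $(\vr(t_0),\vu_*)$. By the preceding steps, both equal a strong solution for a short time after $t_0$. This contradicts the definition of $t_0$.

We summarize.

\begin{Theorem}[{\bf Uniqueness, periodic domain}]\label{T3}
Let $\Omega=\mathbb T^d$, $d=2,3$, let the fluid be Newtonian, and let $p=a\vr^\gamma$, $\gamma\ge1$. Let $0\le\vr_0\in L^\infty$, $\vr_0\not\equiv0$, and $\vu_0\in W^{1,2}$.
\begin{enumerate}
\item There is $T_*>0$ such that the problem has exactly one renormalized dissipative solution $(\vr,\vu)$ on $(0,T_*)$. This solution is strong.
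\item On any interval $(0,T)$, two renormalized dissipative solutions with these data coincide if one of them satisfies \eqref{crit}.
\end{enumerate}
If $d=2$, $\gamma>1$, or $d=3$, $\gamma\ge4/3$, the word ``renormalized'' may be omitted.
\end{Theorem}

\begin{Remark}
The global solutions constructed in \cite{DM} for large bulk viscosity, with a smallness condition if $d=3$, satisfy \eqref{crit}. They are therefore unique, for all time, among Lions--Feireisl weak solutions. In two dimensions and for isentropic pressure, this extends \cite{PV} to competitors with unbounded density and unbounded divergence. The pressure laws allowed in \cite{PV} are, on the other hand, less regular than \eqref{press}.
\end{Remark}

\begin{thebibliography}{99}\small
\bibitem{AFN} A. Abbatiello, E. Feireisl, A. Novotn\'y. Generalized solutions to models of compressible viscous fluids. \emph{Discrete Contin. Dyn. Syst.} 41 (2021).
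\bibitem{AF} E. Acerbi, N. Fusco. An approximation lemma for $W^{1,p}$ functions. In \emph{Material instabilities in continuum mechanics}, Oxford Univ. Press, 1988.
\bibitem{BCD} E. Bru\`e, M. Colombo, C. De Lellis. Positive solutions of transport equations and classical nonuniqueness of characteristic curves. \emph{Arch. Ration. Mech. Anal.} 240 (2021).
\bibitem{BCK} E. Bru\`e, M. Colombo, A. Kumar. Sharp nonuniqueness in the transport equation with Sobolev velocity field. arXiv:2405.01670.
\bibitem{CK} Y. Cho, H. Kim. On classical solutions of the compressible Navier--Stokes equations with nonnegative initial densities. \emph{Manuscripta Math.} 120 (2006).
\bibitem{DFP} R. Danchin, F. Fanelli, M. Paicu. A well-posedness result for viscous compressible fluids with only bounded density. \emph{Anal. PDE} 13 (2020).
\bibitem{DM} R. Danchin, P. B. Mucha. Compressible Navier--Stokes equations with ripped density. \emph{Comm. Pure Appl. Math.} 76 (2023); numbering as in arXiv:1903.09396.
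\bibitem{De} B. Desjardins. Regularity of weak solutions of the compressible isentropic Navier--Stokes equations. \emph{Comm. Partial Differential Equations} 22 (1997).
\bibitem{DKS} L. Diening, C. Kreuzer, E. S\"uli. Finite element approximation of steady flows of incompressible fluids with implicit power-law-like rheology. \emph{SIAM J. Numer. Anal.} 51 (2013).
\bibitem{DL} R. J. DiPerna, P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989).
\bibitem{Fe} E. Feireisl. On weak--strong uniqueness for the compressible Navier--Stokes system with non-monotone pressure law. \emph{Comm. Partial Differential Equations} 44 (2019).
\bibitem{FJN} E. Feireisl, B. J. Jin, A. Novotn\'y. Relative entropies, suitable weak solutions, and weak--strong uniqueness for the compressible Navier--Stokes system. \emph{J. Math. Fluid Mech.} 14 (2012).
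\bibitem{FN} E. Feireisl, A. Novotn\'y. Weak--strong uniqueness property for models of compressible viscous fluids near vacuum. arXiv:2103.16622.
\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a. On the existence of globally defined weak solutions to the Navier--Stokes equations. \emph{J. Math. Fluid Mech.} 3 (2001).
\bibitem{Ge} P. Germain. Weak--strong uniqueness for the isentropic compressible Navier--Stokes system. \emph{J. Math. Fluid Mech.} 13 (2011).
\bibitem{Ha} B. Haspot. Existence of global strong solutions in critical spaces for barotropic viscous fluids. \emph{Arch. Ration. Mech. Anal.} 202 (2011).
\bibitem{Ho1} D. Hoff. Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data. \emph{J. Differential Equations} 120 (1995).
\bibitem{Ho2} D. Hoff. Uniqueness of weak solutions of the Navier--Stokes equations of multidimensional, compressible flow. \emph{SIAM J. Math. Anal.} 37 (2006).
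\bibitem{HPZ} G. Hong, H. Peng, C. Zhu. Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$. arXiv:2611.25843.
\bibitem{HLX} X. Huang, J. Li, Z. Xin. Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 65 (2012).
\bibitem{Li} P.-L. Lions. \emph{Mathematical topics in fluid mechanics, Vol. 2: Compressible models}. Oxford Univ. Press, 1998.
\bibitem{PV} L. Pescatore, A. Violini. Uniqueness of solutions to the 2D compressible Navier--Stokes equations for bounded densities. arXiv:2610.18178.
\end{thebibliography}

\end{document}
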